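\documentclass[aps,pre,onecolumn,10pt,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The sum of stable eigenvalues sets the linear size of basins in the Kuramoto ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a ring of $N$ identical Kuramoto oscillators, Mihara, Zaks, Macau and Medrano-T proposed that the basin of a $q$-twisted state has linear size $\Gamma_q$, the normalized sum of its Jacobian eigenvalues. We prove this up to constant factors. For every coupling range, the $N$-th root of the basin volume lies between two constant multiples of $\Gamma_q$, uniformly in $N$ and over all stable twisted states. For nearest-neighbor coupling we also prove a large deviation principle for the final winding number. Its rate function is convex and differs from $-\log\Gamma_q$ by a bounded amount. In particular, the Gaussian law for basin volumes cannot hold over the whole stable range, and the last stable state has basin volume $N^{-N}e^{O(N)}$.
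\end{abstract}

\maketitle

\section*{Introduction}

The phase models of Winfree \cite{Winfree} and Kuramoto \cite{Kuramoto} are standard tools for the study of synchronization. On sparse networks they usually have many stable states, and the chance of reaching one of them from random phases is the volume of its basin of attraction \cite{Menck}. This volume depends on orbits far from the attractor, while the Jacobian eigenvalues describe only its immediate neighborhood. How much do the eigenvalues say about the volume?

The usual test case is a ring of $N$ identical oscillators, each coupled to $R$ neighbors on either side. Wiley, Strogatz and Girvan \cite{WSG} found numerically that the basin volume $V_q$ of the state with $q$ twists is Gaussian in $q$. For $R=1$, Delabays, Tyloo and Jacquod \cite{DTJ} fitted hypercubes around the attractors and proposed $V_q\sim(1-4|q|/N)^N$ instead. Zhang and Strogatz \cite{ZS} then gave evidence that most of a basin lies in long tentacles, which such local measurements miss. Groisman, De Vita, Fern\'andez Bonder and Zhang \cite{GDFZ} supported the Gaussian law for $R=1$ with a partly rigorous central limit argument. Groisman \cite{Groisman} proved it for $q=O(\sqrt N)$ when the sine is replaced by a coupling that increases on $(-\pi,\pi)$, so that the winding number is conserved. These Gaussian results concern typical winding numbers. Almost all stable states have $|q|\gg\sqrt N$, far beyond the reach of random sampling.

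A second line of work uses the spectrum. Ochab and G\'ora \cite{OG} observed a correlation between basin size and the leading eigenvalue. Mihara, Zaks, Macau and Medrano-T \cite{MZMM} introduced the normalized sum $\Gamma_q$ of all eigenvalues and noticed that it resembles the linear basin size measured in Ref.~\cite{DTJ}. They proposed $V_q\sim\Gamma_q^N$, and expanded this expression for small $q$ to recover a Gaussian. Rossi \emph{et al.} \cite{Rossi} have extended the estimator to networks with phase delays. The evidence for it is numerical and heuristic, and we know of no proved upper bound on $V_q$ in terms of $\Gamma_q$.

Here we prove that $V_q^{1/N}$ is comparable to $\Gamma_q$ for every $R$ and every stable twisted state. We first recall the model and state the results. We then treat $R\ge2$, where the difficulty is the lower bound, and $R=1$, where it is the upper bound, because all the tentacles must be counted. The same tools give a large deviation principle for $R=1$. Finally we compare the results with the scaling laws above.

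\section{Theoretical aspects}

\subsection*{Kuramoto model: twisted states and their eigenvalues}

Let $\T=\mathbb R/2\pi\mathbb Z$ and $N>2R$. With indices taken modulo $N$, the model is
\begin{equation}
\dot\theta_j=\sum_{k=j-R}^{j+R}\sin(\theta_k-\theta_j),\qquad \theta\in\T^N .
\label{eq:model}
\end{equation}
It is an analytic gradient flow, so every orbit converges to an equilibrium by {\L}ojasiewicz's theorem. The $q$-twisted state, $-N/2<q\le N/2$, is the circle of equilibria $\theta_j=\alpha j+\mathrm{const}$ with $\alpha=2\pi q/N$. Apart from the zero eigenvalue of the common rotation, its eigenvalues are
\begin{equation}
\gamma_\ell(q)=-2\sum_{r=1}^R\cos(r\alpha)\Big(1-\cos\frac{2\pi r\ell}{N}\Big),\qquad \ell=1,\dots,N-1 .
\label{eq:eig}
\end{equation}
We call the state \emph{stable} if all of them are negative. We write $V_q$ for the fraction of $\T^N$ attracted to it.

\subsection*{The stability measure and the size of the basins}

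The stability measure of Ref.~\cite{MZMM} is
\begin{equation}
\Gamma_q=\frac{\sum_\ell\gamma_\ell(q)}{\sum_\ell\gamma_\ell(0)}=\frac1R\sum_{r=1}^R\cos(r\alpha).
\end{equation}

\begin{theorem}\label{thm:main}
For every $R\ge1$ there are constants $\kappa_R,C_R>0$ such that, for all $N>2R$ and all stable twisted states,
\begin{equation}
\kappa_R\,\Gamma_q\;\le\;V_q^{1/N}\;\le\;C_R\,\Gamma_q .
\end{equation}
One can take $\kappa_1=1/(2\pi)$.
\end{theorem}

For $R=1$ the stable states are those with $|q|<N/4$, and $\Gamma_q=\cos(2\pi q/N)$ satisfies
\begin{equation}
\frac1N\le 1-\frac{4|q|}N\le\Gamma_q\le\frac\pi2\Big(1-\frac{4|q|}N\Big).
\label{eq:Gam1}
\end{equation}

\begin{theorem}\label{thm:ldp}
Let $R=1$. There is an even convex function $I:(-\frac14,\frac14)\to[0,\infty)$, vanishing only at $0$, such that
\begin{equation}
\lim_{N\to\infty}\frac1N\log\sum_{q:\,q/N\in J}V_q=-\inf_{y\in J}I(y)
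\end{equation}
for every interval $J\subset(-\frac14,\frac14)$ of positive length. Moreover,
\begin{equation}
\frac{\cos2\pi y}{2\pi}\le e^{-I(y)}\le C_1\cos 2\pi y .
\label{eq:Ibounds}
\end{equation}
\end{theorem}

Below, $C$ and $\kappa$ denote positive constants that depend at most on $R$ and may change from line to line. Lebesgue measure and cardinality are both written $|\cdot|$.

\subsection*{Coupling beyond the nearest neighbors}

We first bound the basin from below by the product of the eigenvalues. The bound needs no spectral gap.

\begin{proposition}\label{prop:det}
Every stable twisted state satisfies $V_q\ge\kappa^N\prod_{\ell=1}^{N-1}|\gamma_\ell(q)|^5$.
\end{proposition}

\begin{proof}
We use a variant of the Lyapunov--Perron method in the maximum norm $\|\cdot\|$. The deviation $x$ from the twisted state obeys $\dot x=-Hx+\mathcal N(x)$, where
\[
\mathcal N(0)=0,\qquad \|\mathcal N(x)-\mathcal N(x')\|\le C(\|x\|+\|x'\|)\|x-x'\| .
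\]
The matrix $H$ is symmetric and circulant, with eigenvalues $\lambda_0=0$ and $\lambda_\ell=-\gamma_\ell\in(0,4R]$.

Put $\omega=e^{2\pi i/N}$. For $g\in C^1[0,4R]$, the matrix $g(H)$ is convolution with a kernel $K_j$, and $|K_0|\le\max|g|$. Since $|\lambda_{\ell+1}-\lambda_\ell|\le C/N$, Parseval's identity gives $\sum_j|K_j|^2|1-\omega^j|^2\le CN^{-2}\max|g'|^2$. Since $\sum_{j\ne0}|1-\omega^j|^{-2}\le N^2$, the Cauchy--Schwarz inequality gives
\begin{equation}
\|g(H)\|\le C(\max|g|+\max|g'|).
\label{eq:mult}
\end{equation}
Write $\jb t=1+t$ and define
\[
\mathcal G(t,s)=e^{-(t-s)H}\big[\mathbf 1_{s<t}-1+(1-e^{-sH})^5\big].
\]
Equation~\eqref{eq:mult} yields
\begin{equation}
\|e^{-tH}\|\le C\jb t,\qquad \|H^5e^{-tH}\|\le C\jb t^{-4},\qquad
\|\mathcal G(t,s)\|\le C\jb s\min\big(1,\jb s/\jb t\big)^4 .
\label{eq:kernels}
\end{equation}
For the last bound there are three cases. If $s\ge t$, then $\mathcal G$ is a combination of $e^{-(t+ns)H}$ with $0\le n\le4$. If $t/2\le s<t$, then $|g|\le1$ and $|g'|\le5t$. If $s<t/2$, use $e^{-(t-s)\lambda}\le e^{-t\lambda/2}$ and $1-e^{-s\lambda}\le s\lambda$.

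For $\|\zeta\|\le\delta$ put $\xi=H^5\zeta$ and consider
\begin{equation}
x(t)=e^{-tH}\xi+\int_0^\infty\mathcal G(t,s)\,\mathcal N(x(s))\,ds .
\end{equation}
By Eq.~\eqref{eq:kernels}, for small $\delta=\delta(R)$ the right side is a contraction on a ball of radius $C\delta$ in the norm $\sup_t\jb t^4\|x(t)\|$. Its fixed point solves the differential equation and tends to zero. Two such solutions satisfy
\[
\|x(t)-x'(t)\|\le C\jb t\|\xi-\xi'\|+C\delta\int_0^\infty\jb s^{-3}\|x(s)-x'(s)\|\,ds .
\]
Hence $\|x(t)-x'(t)\|\le C\jb t\|\xi-\xi'\|$, and the map $\xi\mapsto x(0)-\xi$ has Lipschitz constant at most $C\delta\le\frac14$.

Let $\Pi$ be the orthogonal projection on constant vectors, so that $\|1-\Pi\|\le2$. The map
\[
(H+\Pi)^5\zeta=\xi+\Pi\zeta\;\longmapsto\;x(0)+\Pi\zeta
\]
sends points at distance $d$ to points at distance at least $d/2$. It therefore reduces volume by a factor of at most $2^N$. Its domain has volume $(2\delta)^N\prod_{\ell\ne0}\lambda_\ell^5$. Its image lies in the basin, and embeds in $\T^N$ because it has norm at most $C\delta<\pi$.
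\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $R\ge2$]
One of $|\cos\alpha|$ and $|\cos2\alpha|$ is at least $\frac12$. These are moduli of entries of the positive semidefinite matrix $H$, whose diagonal entries equal $2R\Gamma_q$. Thus $1/(4R)\le\Gamma_q\le1$, and the upper bound follows from $V_q\le1$.

For the lower bound it suffices to show that $\prod_{\ell\neq0}\lambda_\ell\ge\kappa^N$. We have $\lambda_\ell=|p(\omega^\ell)|$ for the polynomial
\[
p(z)=z^R\sum_{r=1}^R\cos(r\alpha)(2-z^r-z^{-r})=p_0\prod_i(z-z_i).
\]
It has at most $2R$ roots and a coefficient of modulus at least $\frac12$, so $|p_0|\prod_i\max(1,|z_i|)\ge\kappa$. Let $\omega^{\ell_i}$ be an $N$-th root of unity closest to $z_i$. Then
\[
|\omega^\ell-z_i|\ge\tfrac12\max(1,|z_i|)\min(1,|\omega^\ell-z_i|)\ge\tfrac14\max(1,|z_i|)\,|\omega^\ell-\omega^{\ell_i}| .
\]
Hence $\lambda_\ell\ge\kappa\prod_i\frac12|\omega^\ell-\omega^{\ell_i}|$. Each factor is at most $1$, and $\prod_{\ell\ne\ell_i}|\omega^\ell-\omega^{\ell_i}|=N$. So the product of the $\lambda_\ell$ with $\ell\notin\{0,\ell_1,\ell_2,\dots\}$ is at least $\kappa^N$.

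At most $2R$ nonzero eigenvalues remain. For each of them,
\[
2\lambda_\ell=\sum_{r=1}^R(\omega^{rq}+\omega^{-rq})(2-\omega^{r\ell}-\omega^{-r\ell})
\]
is a nonzero algebraic integer with at most $N$ conjugates, all of modulus at most $8R$. The product of the conjugates is a nonzero integer, so $2\lambda_\ell\ge(8R)^{-N}$.
\end{proof}

\subsection*{Nearest neighbors: the divergence is the energy}

From now on $R=1$. To the edge $j$ between oscillators $j$ and $j+1$ we attach
\[
\eta_j=\theta_{j+1}-\theta_j,\qquad s_j=\sin\eta_j,\qquad c_j=\cos\eta_j,\qquad v_j=s_j-s_{j-1}.
\]
Then
\begin{equation}
\dot\eta_j=s_{j+1}-2s_j+s_{j-1}=v_{j+1}-v_j .
\label{eq:eta}
\end{equation}
Uniform phases give the uniform measure on $\Omega=\{\eta\in\T^N:\sum_j\eta_j=0\}$. We shall also consider Eq.~\eqref{eq:eta} on all of $\T^N$. Its right side has Lipschitz constant $4$ in the $\ell^1$ norm.

Call edge $j$ \emph{good} if $c_j\ge0$ and \emph{bad} otherwise. Since $\dot c_j\ge2s_j^2-2|s_j|\ge-2c_j^2$, a good edge stays good, as observed in Ref.~\cite{GDFZ}. Each edge therefore \emph{flips} from bad to good at most once.

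This gives the lower bound in Theorem~\ref{thm:main}, by the hypercube idea of Ref.~\cite{DTJ}. Move each phase of a stable twisted state by less than $\frac12(\frac\pi2-|\alpha|)$. All $\eta_j$ then stay in $[-\frac\pi2,\frac\pi2]$ with sum $2\pi q$, so the orbit converges to the $q$-twisted state. As $\frac\pi2-|\alpha|\ge\Gamma_q$, we obtain $V_q\ge(\Gamma_q/2\pi)^N$.

For the upper bound, let $E=-\sum_jc_j$. On both $\Omega$ and $\T^N$,
\begin{equation}
\dot E=-\sum_jv_j^2,\qquad \operatorname{div}\dot\eta=2E .
\label{eq:div}
\end{equation}
At the twisted state the second identity reads $\sum_\ell\gamma_\ell=2E=-2N\Gamma_q$. A basin $\mathcal B$ is invariant, so Liouville's formula gives $|\mathcal B|=\int_{\mathcal B}\exp(2\int_0^tE)$ for all $t$. Differentiating at $t=0$,
\begin{equation}
\int_{\mathcal B}E=0 .
\label{eq:mean}
\end{equation}
This is an instance of the fact that a Laplace eigenfunction, here $E$, satisfies Neumann conditions on the basins of its gradient flow \cite{Zelditch,BF}.

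On $\mathcal B$, the function $E+N\Gamma_q$ is nonnegative and has mean $N\Gamma_q$. By Markov's inequality and the monotonicity of $E$,
\begin{equation}
\text{at least half of $\mathcal B$ satisfies }\;|E(t)|\le N\Gamma_q\;\text{ for all }t\ge0 .
\label{eq:half}
\end{equation}
Thus the sum of the eigenvalues controls the rate of volume contraction along most orbits of the basin, however far from the attractor they start. The remaining task is to measure the set of orbits with this property.

\subsection*{Flip times as coordinates}

Fix a time interval $[0,T]$. We discard the initial points in $\T^N$ for which some $c_j$ vanishes at time $0$ or $T$. We also discard those whose orbit meets a point with $c_j=\dot\eta_j=0$. Such points have $s_{j-1}=s_j=s_{j+1}=\pm1$ and form a set of codimension three, so only a null set is lost.

Each edge is now of one of four types: always good, always bad, flipping through $\pi/2$, or flipping through $-\pi/2$. The types divide the remaining points into at most $4^N$ open classes. Put $\tau_j=0$ for an edge that is always good and $\tau_j=T$ for one that is always bad, and in both cases put $z_j=\eta_j(\tau_j)$. For a flipping edge, let $z_j=\tau_j$ be the time of the flip.

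\begin{lemma}\label{lem:inj}
On each class, the map $\eta(0)\mapsto z$ is smooth and injective.
\end{lemma}

\begin{proof}
Smoothness follows from the implicit function theorem. For injectivity we adapt the $L^1$ contraction argument for conservation laws \cite{Kruzhkov}. Take two orbits $\eta,\eta'$ in the same class with the same $z$. Lift them to $\mathbb R^N$ so that $u_j=\eta_j-\eta_j'$ vanishes at $\tau_j$, and put $w_j=s_j-s'_j$.

After $\tau_j$ both lifts lie in one interval where the sine increases. Before $\tau_j$ they lie in one interval where it decreases. Hence $\sgn w_j=\sgn(t-\tau_j)\sgn u_j$. The function $\Phi(t)=\sum_j\sgn(t-\tau_j)|u_j(t)|$ is Lipschitz, and almost everywhere
\[
\dot\Phi=\sum_j\sgn(w_j)(w_{j+1}+w_{j-1}-2w_j)\le\sum_j(|w_{j+1}|+|w_{j-1}|-2|w_j|)=0 .
\]
Therefore $-\sum_j|u_j(0)|=\Phi(0)\ge\Phi(T)\ge0$.
\end{proof}

Let $D$ be the absolute value of $\det[\partial\eta_j(t)/\partial\eta_k(0)|_{t=\tau_j}]_{j,k}$. The next lemma shows that $D>0$. Changing variables, we get for every measurable $\mathcal A\subset\T^N$
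\begin{equation}
|\mathcal A|=\sum_{\text{classes }\mathcal C}\;\int_{z(\mathcal A\cap\mathcal C)}\frac1D\prod_{j\text{ flips}}|\dot\eta_j(\tau_j)|\;dz .
\label{eq:vol}
\end{equation}
Define
\[
A_-=\sum_j\int_0^{\tau_j}|c_j|\,dt,\qquad A_+=\sum_j\int_{\tau_j}^{T}|c_j|\,dt,\qquad A=A_++A_- .
\]

\begin{lemma}\label{lem:D}
We have $D\ge1$ and
\begin{equation}
\log D\ge\Big(\frac18-\frac1N\Big)A-\frac98(A_+-A_-).
\label{eq:D}
\end{equation}
\end{lemma}

\begin{proof}
\emph{A formula for $D$.} Draw arrows from edge $j$ to edge $j+1$ (rightward), and from $j$ to $j-1$ (leftward), at the times of independent Poisson processes of intensity $|c_j(t)|$. A walker on edge $j$ moves forward in time if $t>\tau_j$ and backward if $t<\tau_j$. It follows every outgoing arrow that it meets, and stops at times $0$ and $T$. Let $P$ be the probability that no path of the walker is a cycle. We claim that
\begin{equation}
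D=e^{2A_-}P .
\label{eq:DP}
\end{equation}

To see this, discretize the variational equation with step $h=T/n$. Put $c_j^m=c_j(mh)$ and $n_j=\lceil\tau_j/h\rceil$. For $0\le m<n$, equation $(j,m)$ is
\[
u_j^{m+1}-(1-2hc_j^m)u_j^m-hc_{j+1}^mu_{j+1}^m-hc_{j-1}^mu_{j-1}^m=0 .
\]
The map from all the $u_j^m$ to these left sides and $u^0$ is triangular with unit diagonal. So the determinant of the solution map $u^0\mapsto(u_j^{n_j})_j$ equals, up to sign, the determinant of the coefficients of the unknowns $u_j^m$ with $m\ne n_j$. Its modulus tends to $D$ as $h\to0$.

Label the column of $u_j^m$ by $(j,m)$ if $m<n_j$, and by $(j,m-1)$ if $m>n_j$. Divide each column of the first kind by $-(1+2h|c_j^m|)$. The moduli of these divisors have a product tending to $e^{2A_-}$. The matrix becomes $1-Q^{\mathsf T}$, where $Q$ is the following substochastic matrix.
\begin{itemize}
\item For $m<n_j$, it moves from $(j,m)$ to $(j,m-1)$ and to $(j\pm1,m)$ with probabilities in the ratio $1:h|c_j^m|:h|c_j^m|$.
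\item For $m>n_j$, it moves from $(j,m-1)$ to $(j,m)$ with probability $1-2hc_j^m$, and to each of $(j\pm1,m)$ with probability $hc_j^m$.
\end{itemize}
Moves that leave the range $0\le m<n$ are exits. By the directed matrix-tree theorem \cite{Chaiken}, $\det(1-Q)$ is the probability that no cycle forms when every vertex independently chooses one move according to $Q$.

As $h\to0$, the sideways moves converge in law to the Poisson arrows. These are almost surely finite in number and occur at distinct times, different from all $\tau_j$. The existence of a cycle depends only on the arrows and on the order of these times. This proves Eq.~\eqref{eq:DP}.

\emph{Events without cycles.} A cycle moves both forward and backward in time. It therefore uses a good-to-bad arrow and a bad-to-good arrow. Forbidding all arrows out of bad edges gives $P\ge e^{-2A_-}$, that is, $D\ge1$.

Call an edge \emph{isolated} while it is good and both its neighbors are bad. This happens on a possibly empty time interval that begins at $\tau_j$. Let $A_0$ be the part of $A_+$ that comes from isolated edges. Forbidding all good-to-bad arrows gives
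\begin{equation}
-\log P\le A_++A_0 .
\label{eq:P1}
\end{equation}

For a second bound, choose an edge $j_0$ with $\int_0^T|c_{j_0}|\,dt\le A/N$, and require the following.
\begin{enumerate}
\item[(i)] No good-to-bad arrow starts from a non-isolated edge.
\item[(ii)] No leftward arrow ends on an isolated edge.
\item[(iii)] No arrow starts from $j_0$.
\item[(iv)] After each arrow into an isolated edge, the next arrow out of that edge is rightward, if it occurs while the edge is still isolated.
\end{enumerate}
Conditions (i)--(iii) forbid arrows of total intensity at most $(A_+-A_0)+A_-+2A/N$. Given them, the number $X$ of arrows into isolated edges is Poisson with mean at most $A_-$. The directions of the arrows out of isolated edges remain independent fair coins. So (iv) has conditional probability at least $\mathbb E\,2^{-X}\ge e^{-A_-/2}$.

Suppose that a cycle exists under (i)--(iv). By (iii) it avoids $j_0$, so we may regard the edges as lying on a line. By (i), each of its stays in the good region ends on an isolated edge $j$. The cycle entered that edge after $\tau_j$, when it was already isolated. By (ii) and (iv), the whole stay is therefore a passage $j-1\to j\to j+1$, at times later than $\tau_j$.

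Take a passage with $j$ as far left as possible. The preceding passage, which may be the same one, ends to the right of $j$. From there the walker reaches $j-1$ within the bad region, moving backward in time. It must cross edge $j$ before $\tau_j$, so it cannot then enter $j$ after $\tau_j$. This contradiction shows that there is no cycle, and
\begin{equation}
-\log P\le A_+-A_0+\tfrac32A_-+2A/N .
\label{eq:P2}
\end{equation}
Averaging Eqs.~\eqref{eq:P1} and \eqref{eq:P2} gives $\log D\ge\frac54A_--A_+-A/N$, which is Eq.~\eqref{eq:D}.
\end{proof}

\subsection*{The basins up to the edge of stability}

We can now measure the orbits that appear in Eq.~\eqref{eq:half}.

\begin{proposition}\label{prop:slow}
Let $1/N\le\eps\le1$ and $T=1/\eps$. Let $\mathcal S\subset\T^N$ be the set of initial points with $|E(t)|\le2N\eps$ for all $t\in[0,T]$. Then $|\mathcal S|\le(C\eps)^N$.
\end{proposition}

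\begin{proof}
We may assume $N\ge16$, since otherwise $\eps\ge1/16$. Along an orbit in $\mathcal S$, Eq.~\eqref{eq:div} gives
\begin{equation}
\sum_j\int_0^Tv_j^2\,dt\le4N\eps .
\label{eq:diss}
\end{equation}

\emph{Step 1: choice of a time interval.} Put $f(t)=\sum_j|c_j(t)|/(N\eps)$. Then $f\le1/\eps$ and $|\dot f|\le4/\eps$. Let $k\ge0$ be the least integer for which $F_k=\{t\in[0,T]:f(t)\le4^k\}$ is nonempty and has diameter at least $(1-2^{-k})T$. Round the extreme points of $F_k$ outward to points $t_0\le t_1$ of the grid of mesh $T/\lceil T^2\rceil\le\eps$. Then $f(t_0),f(t_1)\le4^k+4$.

From now on the flips and the quantities $A$, $A_\pm$, $D$ refer to $[t_0,t_1]$. If $k\ge1$, minimality shows that $f>4^{k-1}$ on a subset of $[t_0,t_1]$ of measure at least $2^{-k}T$, so that $A\ge2^{k-2}N$. Let $M=1+\lfloor A/N\rfloor$. In all cases $2^k\le4M$, and therefore
\begin{equation}
(M-1)N\le A\le MN,\qquad \sum_j|c_j(t_i)|\le20M^2N\eps\quad(i=0,1).
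\label{eq:M}
\end{equation}
Also $A_+-A_-=-\int_{t_0}^{t_1}E\,dt\le2N$. Lemma~\ref{lem:D} gives
\begin{equation}
\log D\ge MN/16-3N .
\label{eq:DM}
\end{equation}

\emph{Step 2: the flips are slow.} We show that, if $n$ edges flip in $[t_0,t_1]$, then
\begin{equation}
\prod_{j\text{ flips}}|\dot\eta_j(\tau_j)|\le\eps^{2n}(2M)^{CN}.
\label{eq:speed}
\end{equation}
The tool is a weighted energy estimate, of the kind used for extended dissipative systems \cite{GS}. On $[t_0,t_1]$ put
\[
a_j=\int|c_j|\,dt,\qquad d_j=\int v_j^2\,dt,\qquad m_j=\max|c_j| .
\]
Integrate $|(c_j^3)^{\boldsymbol\cdot}|\le3c_j^2|v_{j+1}-v_j|$ and use $\int c_j^4\,dt\le a_jm_j^3$. The Cauchy--Schwarz and Young inequalities give
\begin{equation}
m_j^3\le2|c_j(t_0)|^3+18a_j(d_j+d_{j+1}).
\label{eq:m}
\end{equation}
By Eqs.~\eqref{eq:diss} and \eqref{eq:M}, $\sum_j[a_j(d_j+d_{j+1})]^{1/2}\le CN\sqrt{M\eps}$. Hence at most $CM^2N\sqrt\eps$ edges have $m_j\ge\frac12$.

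Let $\mathcal W$ be the set of $j$ for which $\sgn s_j\ne\sgn s_{j-1}$ at some time in $[t_0,t_1]$. At that time either $|c_j|\ge\frac12$ or $|v_j|\ge\frac12$. The second case forces $\int_0^Tv_j^2\,dt\ge\kappa$, because $|\dot v_j|\le8$. Thus $|\mathcal W|\le CM^2N\sqrt\eps$. Define
\[
e_j=|c_j(t_0)|^3+|c_j(t_1)|^3+T\,\mathbf 1_{\mathcal W}(j)\le3/\eps .
\]
No $e_j$ exceeds $\lambda\eps^3$ when $\lambda\ge3\eps^{-4}$, and $\sqrt\eps\le C\lambda^{-1/8}$ for smaller $\lambda$. Together with Eq.~\eqref{eq:M}, this gives
\begin{equation}
|\{j:e_j>\lambda\eps^3\}|\le CM^2N\lambda^{-1/8}\qquad(\lambda\ge1).
\label{eq:tail}
\end{equation}

Let $W$ be the $2\pi$-periodic Lipschitz function equal to $\frac\pi2-|\eta|-\cos\eta$ on $[-\pi,\pi]$. Then $|W(\eta)|\le C|\cos\eta|^3$. Almost everywhere in time, $\frac d{dt}W(\eta_j)=p_j\dot\eta_j$, where $p_j=s_j-\sgn s_j$ satisfies $|p_j|\le c_j^2$. For constant weights $\varphi_j>0$, summation by parts gives
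\[
\frac d{dt}\sum_j\varphi_jW(\eta_j)=-\sum_j\varphi_jv_j^2+\sum_j\varphi_jv_j(\sgn s_j-\sgn s_{j-1})-\sum_j(\varphi_j-\varphi_{j-1})v_jp_{j-1}.
\]
Integrate over $[t_0,t_1]$. By Eq.~\eqref{eq:m}, $\int p_{j-1}^2\,dt\le18(1+a_{j-1})^2(e_{j-1}+d_{j-1}+d_j)$. Therefore
\[
\sum_j\varphi_jd_j\le C\sum_j\varphi_je_j+C\sum_j|\varphi_j-\varphi_{j-1}|(1+a_{j-1})(e_{j-1}+d_{j-1}+d_j).
\]
Give the step from $j$ to $j+1$ the length $\delta/(1+a_j)$, and let $\operatorname{dist}$ be the resulting metric on the ring. If $\log\varphi$ is $1$-Lipschitz in this metric and $\delta$ is a small absolute constant, the last sum can be absorbed:
\begin{equation}
\sum_j\varphi_jd_j\le C\sum_j\varphi_je_j .
\label{eq:weighted}
\end{equation}

We choose $\varphi_j=e^{-\psi_j}$, with
\[
\psi_j=\max\Big(0,\;\max_i\,[L_i-\operatorname{dist}(j,i)]\Big),\qquad L_i=\log(e_i/\eps^3).
\]
Then $\varphi_je_j\le\eps^3$. By Eq.~\eqref{eq:weighted}, the numbers $y_j=1+\varphi_jd_j/\eps^3$ satisfy $\sum_jy_j\le CN$.

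For $r\ge0$, the set $U_r=\{j:\psi_j>r\}$ is the union of the balls of radius $L_i-r$ around those $i$ with $L_i>r$. By Eq.~\eqref{eq:tail},
\[
\sum_{j\in U_r}\frac1{1+a_j}\le C\sum_{i:\,L_i>r}(1+L_i-r)\le CM^2Ne^{-r/8}.
\]
Since $\sum_j(1+a_j)\le2MN$, the Cauchy--Schwarz inequality gives $|U_r|\le N\min(1,CM^{3/2}e^{-r/16})$. Integrating over $r$,
\[
\sum_j\psi_j\le CN\log(2M).
\]

Finally, $|v_j|\le m_j^2+m_{j-1}^2+2e_j^{2/3}$ throughout $[t_0,t_1]$, because $e_j\ge1$ on $\mathcal W$. We also have $e_j,d_j\le\eps^3e^{\psi_j}y_j$. With Eq.~\eqref{eq:m} this yields
\[
|\dot\eta_j|\le C\eps^2\prod_{|i-j|\le2}(1+a_i)\,e^{\psi_i}y_i .
\]
All factors in the product are at least $1$. The inequality of arithmetic and geometric means gives $\prod_i(1+a_i)\le(2M)^N$ and $\prod_iy_i\le C^N$. This proves Eq.~\eqref{eq:speed}.

\emph{Step 3: integration.} Fix $t_0$, $t_1$ and $M$. Let $\mathcal A$ be the set of states at time $t_0$ of the orbits in $\mathcal S$ that satisfy Eq.~\eqref{eq:M}. We apply Eq.~\eqref{eq:vol} on $[t_0,t_1]$.

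In a class with $n$ flips, the flip times range over a set of volume at most $\eps^{-n}$. The other coordinates satisfy $\sum|\cos z_j|\le40M^2N\eps$, so they range over a set of volume at most
\[
e^{40N}\Big(\int_\T e^{-|\cos z|/(M^2\eps)}\,dz\Big)^{N-n}\le C^N(M^2\eps)^{N-n}.
\]
With Eqs.~\eqref{eq:DM} and \eqref{eq:speed},
\[
|\mathcal A|\le\big[(2M)^Ce^{-M/16}\,\eps\big]^N\le(C\eps)^Ne^{-M/32}.
\]
The divergence is at most $4N\eps$ in modulus along these orbits. Going back from time $t_0$ to time $0$ therefore multiplies volume by at most $e^{4N}$. It remains to sum over $M\ge1$ and over at most $(N^2+2)^2$ pairs $(t_0,t_1)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Take $\eps=\Gamma_q$, so that $T\le N$ by Eq.~\eqref{eq:Gam1}. Start from a point of $\Omega$ that satisfies the bound in Eq.~\eqref{eq:half}, and change $\eta_N$ by at most $\eps e^{-4T}$. Up to time $T$ the orbit changes by at most $\eps$ in the $\ell^1$ norm, so the new point belongs to $\mathcal S$. Hence $|\mathcal S|\ge(2\pi)^{N-1}V_q\,\eps e^{-4T}$, and
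\[
V_q\le Ne^{4N}|\mathcal S|\le(C\Gamma_q)^N . \qedhere
\]
\end{proof}

\subsection*{The distribution of the volumes on the exponential scale}

We recall why almost every orbit in $\Omega$ tends to a stable twisted state. At an equilibrium all $s_j$ are equal, and hence so are all $|c_j|$. If some edge is bad, the Hessian form $\sum_jc_ju_j^2$ takes negative values on $\sum_ju_j=0$. To see this, support $u$ on two bad edges or, if there is only one, take $u=N-1$ there and $u=-1$ elsewhere. Such equilibria attract a null set, by the center-stable manifold theorem. The other equilibria are the twisted states with $|q|\le N/4$, and Eq.~\eqref{eq:mean} shows that the basin is null when $|q|=N/4$.

So the final winding number $q$ is a random variable with law $V_q$. The next lemma shows that it is almost settled in bounded time, even on exponentially rare events. Let $b(t)$ be the number of bad edges at time $t$.

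\begin{lemma}\label{lem:super}
For all $\delta,K>0$ there is a time $T$ such that $\mathbb P(b(T)\ge\delta N)\le e^{-KN}$ for all large $N$, when the initial point is uniform in $\Omega$.
\end{lemma}

\begin{proof}
First let the initial point be uniform in $\T^N$. Put $r=\lceil8/\delta\rceil$, and take integer times $0=T_0<T_1<\dots<T_r=T$, to be chosen below. Suppose that $b(T)\ge\delta N$. Each edge flips at most once, so some interval $[T_k,T_{k+1}]$ contains at most $\delta N/8$ flips. Let $L=T_{k+1}-T_k$.

The total decrease of $E$ is at most $2N$, and
\[
\frac d{dt}\sum_jv_j^2=-2\sum_jc_j\dot\eta_j^2\le8\sum_jv_j^2 .
\]
Hence $\sum_jv_j(t)^2\le CN/L$ at some integer time $t$ in this interval. List the bad edges at time $t$ in order as $j_1,\dots,j_b$, where $b\ge\delta N$. Then
\[
\sum_{i<b}|s_{j_{i+1}}(t)-s_{j_i}(t)|\le\sum_j|v_j(t)|\le CNL^{-1/2}.
\]
Since $\int_\T e^{-\sqrt L|\sin z-s|}\,dz\le CL^{-1/4}$ uniformly in $s$, these $b$ coordinates lie in a set of volume at most $C^NL^{-(b-1)/4}$.

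Apply Eq.~\eqref{eq:vol} on $[T_k,t]$ with $D\ge1$. Each flip contributes at most $4L$, and each edge that is always good contributes at most $2\pi$. Going back to time $0$ costs at most $e^{2NT_k}$, by Eq.~\eqref{eq:div}. Summing over $t$, the probability associated with this $k$ is at most
\[
(L+1)L^{1/4}\big(Ce^{2T_k}L^{-\delta/8}\big)^N .
\]
Choose the times successively so that the last bracket is at most $e^{-K-1}$. This proves the statement on $\T^N$.

We now pass to $\Omega$, keeping the same $T$. Under the uniform measure on $\Omega$, any $N-1$ coordinates are independent and uniform. By Liouville's formula, the probability that at least $\delta N$ edges have $|c_j(T)|\le\rho$ is at most $e^{2NT}2^N\rho^{\delta N-1}$. For small $\rho$, independent of $N$, this is below $e^{-KN}$ when $N$ is large.

Outside this event, $b(T)\ge2\delta N$ implies that at least $\delta N$ edges have $c_j(T)<-\rho$. They remain bad if $\eta_N(0)$ is changed by at most $\rho e^{-4T}$. So this case has probability at most $\pi e^{4T}/\rho$ times the bound on $\T^N$. Since $\delta$ and $K$ are arbitrary, the lemma follows.
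\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
Define
\[
Z_T=\frac1{2\pi N}\sum_j\arcsin s_j(T)\in[-\tfrac14,\tfrac14].
\]
Lift each $\eta_j(T)$ to $[-\frac\pi2,\frac{3\pi}2)$. The sum of the lifts is conserved afterwards. A good edge remains in $[-\frac\pi2,\frac\pi2]$, while a bad edge ends in this interval or in its translate by $2\pi$. It follows that
\begin{equation}
|q/N-Z_T|\le b(T)/N .
\label{eq:approx}
\end{equation}

Equation~\eqref{eq:model} also defines a flow on $\T^{\mathbb Z}$. Gronwall's inequality in the norm $\sum_j2^{-|j|}|\theta_j|$ shows that
\[
F_T=\frac1{2\pi}\arcsin\sin\big(\theta_1(T)-\theta_0(T)\big)
\]
is a continuous function of the initial point in the product topology. The variable $Z_T$ is the average of $F_T$ over the $N$ shifts of the periodically extended initial phases.

We use the Donsker--Varadhan theorem for independent, identically distributed variables \cite[Chap.~6]{RS}. It states that the empirical measure of these shifts satisfies a large deviation principle at speed $N$. The rate is the specific relative entropy $h(\nu)$, which is affine on shift-invariant measures and vanishes only at the product measure. By contraction, $Z_T$ satisfies a large deviation principle with the convex rate function
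\[
I_T(z)=\inf\Big\{h(\nu):\int F_T\,d\nu=z\Big\}.
\]
Since $F_T$ is odd, $I_T$ vanishes only at $0$.

By Eq.~\eqref{eq:approx} and Lemma~\ref{lem:super}, the $Z_T$ are exponentially good approximations of $q/N$ as $T\to\infty$. The approximation theorem \cite[Theorem~4.2.16]{DZ}, on the compact space $[-\frac14,\frac14]$, gives a large deviation principle for $q/N$ with rate
\[
I(y)=\sup_{\delta>0}\,\liminf_{T\to\infty}\,\inf_{|z-y|<\delta}I_T(z).
\]
The same holds along any sequence $T\to\infty$, and rate functions are unique. So $\liminf$ may be replaced by $\limsup$, which shows that $I$ is convex.

The function $I$ is even by symmetry, and hence $I(0)=0$. For $y>0$ and $T$ large,
\[
\mathbb P(|q|\ge yN)\le\mathbb P(|Z_T|\ge y/2)+\mathbb P(b(T)\ge yN/2)
\]
decays exponentially in $N$. Thus $I$ vanishes only at $0$. Applying Theorem~\ref{thm:main} to shrinking intervals around $y$ gives Eq.~\eqref{eq:Ibounds} and $I(\pm\frac14)=\infty$. In particular $I$ is finite, and therefore continuous, on $(-\frac14,\frac14)$. The upper and lower large deviation bounds then coincide on every interval $J$.
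\end{proof}

\section{Comparison with available results}

Theorem~\ref{thm:main} gives a precise meaning to the resemblance between $\Gamma_q$ and the linear basin size noticed in Ref.~\cite{MZMM}. It concerns the entire basin, and it needs no assumption that $|q|\ll N$.

For $R=1$, Eq.~\eqref{eq:Gam1} turns it into
\begin{equation}
V_q=\Big(1-\frac{4|q|}N\Big)^Ne^{O(N)},
\end{equation}
uniformly over the stable states. This is the law of Ref.~\cite{DTJ}, up to a bounded factor in the base. The tentacles of Ref.~\cite{ZS} may hold nearly all of the volume, but they enlarge the linear size of the basin only by a bounded factor. The most twisted stable state has $1\le N-4|q|\le4$, so its basin volume is $N^{-N}e^{O(N)}$.

A Gaussian law $V_q\propto e^{-kq^2/N}$ valid for all stable $q$ would give the bounded rate function $ky^2$. Theorem~\ref{thm:ldp} gives instead
\begin{equation}
I(y)=\log\frac1{1-4|y|}+O(1),
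\end{equation}
which diverges at the edge of stability. So no choice of $k$ works over the whole range. This does not conflict with the Gaussian behavior for $q=O(\sqrt N)$ reported in Refs.~\cite{WSG,ZS,GDFZ}.

The case $R\ge2$ separates the sum of the eigenvalues from the leading eigenvalue used in Ref.~\cite{OG}. For $R=1$ all eigenvalues vanish together at the edge of stability, and the linear size vanishes with them. For $R\ge2$ their normalized sum stays above $1/(4R)$, and the linear size stays bounded below, however close the leading eigenvalue is to zero.

\section{Final Remarks}

We have shown that the linear size of the basin of every stable twisted state is comparable to the normalized sum of its eigenvalues. For $R=1$ the mechanism is Eq.~\eqref{eq:div}. The divergence of the flow is twice its Lyapunov function, so the trace at the attractor bounds the divergence throughout the basin. This identity, and with it Eq.~\eqref{eq:mean}, holds for identical Kuramoto oscillators on any undirected network. The flip-time coordinates, in contrast, use the structure of the nearest-neighbor ring.

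Three questions remain outside our results.
\begin{itemize}
\item A bounded factor in $V_q^{1/N}$ does not determine the width of the Gaussian at $q=O(\sqrt N)$. We neither confirm nor refute the formula for that width in Ref.~\cite{MZMM}, and we have not computed $I$ explicitly.
\item Theorem~\ref{thm:ldp} concerns sums of $V_q$ over intervals of $q/N$. We have not proved that $V_q^{1/N}$ converges along every sequence with $q/N\to y$.
\item For $R\ge2$ the content of Theorem~\ref{thm:main} is its lower bound, and the constants depend on $R$. A large deviation principle there would need a substitute for the fact that good edges stay good.
\end{itemize}

\end{document}
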